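# Macdonald Index with Surface Operators as a Sum of Refined Characters

Claude

*Autonomous unpublished manuscript*

**Abstract.** We relate Macdonald indices with a vortex surface operator to refined characters of non-vacuum modules in the $(A_{n-1},A_{m-1})$ Argyres–Douglas theories with $\gcd(n,m)=1$. Watanabe and Zhu found agreement for a single vortex and an unexplained mismatch for larger vortex numbers. We prove that the TQFT expression for the index is a unitriangular sum of refined characters, with coefficients independent of $m$. The proof covers every rank at large $m$, every module in rank one, and an explicit range of modules in rank two at finite $m$. We also find the exact relation that replaces the periodicity of the rank-one Schur index.

## 1 Introduction

The Schur operators of a 4d $\mathcal N=2$ superconformal theory form a chiral algebra [1]. For the coprime $(A_{n-1},A_{m-1})$ theories it is the $(n,n+m)$ minimal model of $\mathcal W_n$ [2]. The Macdonald index counts the same operators with a second fugacity $t=Tq$, and can be computed in a 2d TQFT [3, 4]. Song proposed that $T$ records a filtration of the chiral algebra by the number of generators [5]. This proposal has since been studied extensively for the vacuum module [6].

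Other modules arise from surface operators. Higgsing with vortex numbers $s_1,\dots,s_{n-1}$ [7] produces a defect whose Schur index is the character of the module $M_\mu$ labelled by the dominant weight $\mu=\sum_is_i\varpi_i$ [8]. Watanabe and Zhu [9] compared its Macdonald index $I_\mu$ with the refined character $\mathcal X_\mu$ of $M_\mu$. For a single vortex in ranks one and two they found agreement, exactly at large $m$ and to finite order otherwise. For $n=2$ and $s\ge2$ they found negative coefficients and a loss of periodicity in $s$. Foda and Zhu [10] proposed fermionic sums in the matching cases and left the others open.

In this article we show that the mismatch consists of refined characters of lower modules. Expand the Macdonald polynomial in Weyl characters,
$$P_\mu=\sum_{\nu\le\mu}K_{\mu\nu}(q,t)\,\chi_\nu ,$$
and put $k=\lfloor (m-1)/n\rfloor$.

**Theorem.** *The identity*
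$$I_\mu=\sum_{\nu\le\mu}t^{(\mu-\nu,\rho)}K_{\mu\nu}(q,t)\,\mathcal X_\nu \tag{1.1}$$
*holds to all orders*

* *(a) for every $n$ and every $\mu$, in the limit $m\to\infty$;*
* *(b) for $n=2$, every odd $m\ge3$ and $s\le k$, which covers all irreducible modules;*
* *(c) for $n=3$, every $m\ge4$ prime to $3$, and all $s_1,s_2\le k$ with $s_1+s_2\le k+1$.*

*In these cases $I_\mu=\mathcal X_\mu$ if and only if $\sum_is_i\le1$.*

Here $I_\mu$ means the TQFT expression (3.1). As in [4, 9], the wavefunction of the irregular puncture is a physical input. In rank two we use a closed form that extends the components conjectured in [9]. The filtration defining $\mathcal X_\mu$ is given in section 4, and it is Song's for every minimal-model module considered in [9].

The proof embeds $\mathcal W_n$-modules into integrable affine modules, using the translation functor of Arakawa, Creutzig and Feigin [11]. For the Lee–Yang model this embedding goes back to Bershtein, Feigin and Litvinov [12]. The rank-one characters themselves are classical [13, 14], and most of the work is in rank two.

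The article is arranged as follows. Sections 2 and 3 treat the gauge theory side, and section 4 the chiral algebra side. Section 5 compares them and proves the theorem. Section 6 discusses fusion and periodicity. Two rank-two computations are given in the appendices.

## 2 Wavefunctions in the Macdonald Limit

We write $(x)_N=(x;q)_N$, and ${N\brack b}$ for the $q$-binomial coefficient. Let $Q$, $\rho$ and $\theta$ be the root lattice, Weyl vector and highest root of $\mathfrak g=\mathfrak{sl}_n$. Set $p=n+m$ and $m=nk+1+\varepsilon$.

The index without defect is $\sum_\lambda w_\lambda$, where $w_\lambda=C_\lambda^{-1}f_\lambda^{I_{n,m}}$ combines the TQFT structure constant with the wavefunction. Let $\langle f,h\rangle_t$ be the constant term of
$$f(z)h(z^{-1})\prod_\alpha\frac{(z^\alpha)_\infty}{(tz^\alpha)_\infty},$$
normalized by $\langle1,1\rangle_t=1$. The puncture $I_{n,1-n}$ is obtained by gauging a full puncture [4, 9]. This gives $w_\lambda=w_0\,\omega_\lambda$ for dominant $\lambda\in Q$, with
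$$w_0=\prod_{i=1}^{n-1}\frac1{(qt^i)_\infty},\qquad \omega_\lambda(q,t)=\frac{P_\lambda(t^\rho)}{\langle P_\lambda,P_\lambda\rangle_t}\sum_{\nu\le\lambda}K_{\lambda\nu}\langle\chi_\nu,1\rangle_0 . \tag{2.1}$$
The evaluation and norm formulas [15] give
$$\frac{P_\lambda(t^\rho)}{\langle P_\lambda,P_\lambda\rangle_t}=t^{-(\lambda,\rho)}\prod_{i<j}\frac{(qt^{j-i})_{\lambda_i-\lambda_j}}{(qt^{j-i-1})_{\lambda_i-\lambda_j}} . \tag{2.2}$$
The affine denominator identity gives
$$\langle\chi_\nu,1\rangle_0=\begin{cases}\operatorname{sgn}(\sigma)\,q^{(\nu,\nu+2\rho)/2n}&\text{if }\nu+\rho\in\sigma\rho+nQ,\ \sigma\in S_n,\\ 0&\text{otherwise.}\end{cases} \tag{2.3}$$

At large $m$ only $w_0$ contributes [9]. For finite $m$ and $n=2,3$ we put $g_\lambda=q^{(\lambda,\lambda)/2}t^{(\lambda,\rho)}$ and take
$$w_\lambda=\begin{cases}w_0\,g_\lambda^{\,k+1}\,\omega_\lambda(q,t)&\varepsilon=0,\\ w_0\,g_\lambda^{\,k+2}\,\omega_\lambda(q^{-1},t^{-1})&n=3,\ \varepsilon=1.\end{cases} \tag{2.4}$$
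For $n=2$ this is Song's wavefunction [4]. For $n=3$ we have $K_{\theta0}=(q-t)(1+t)/(1-qt^2)$, and hence
$$\frac{w_\theta}{w_0}=-t^{2k+1+\varepsilon}q^{k+1}\,\frac{(1+qt+t^{1-\varepsilon}q^{\varepsilon})(1-qt)(1-q^2t^2)}{(1-q)(1-q^2t)} . \tag{2.5}$$
This is the component conjectured in [9], for both residues of $m$.

The coefficients $K_{\lambda\nu}$ lie in $\mathbb Z[[q,t]]$. Both they and (2.2) are invariant under $(q,t)\to(q^{-1},t^{-1})$. For $n=3$ and $\nu\le\lambda$ we also have $(\nu,\nu+2\rho)/6\le(\lambda,\lambda)/2$. Therefore
$$w_\lambda\in q^{(k+1)(\lambda,\lambda)/2}\,\mathbb Z[[q,t]] . \tag{2.6}$$
The sums over $\lambda$ below thus converge $q$-adically, and we may set $t=q$ term by term.

## 3 Vortex Defects and Their Indices

Higgsing replaces $P_\lambda(t^\rho)$ in $C_\lambda^{-1}$ by $P_\lambda(t^\rho q^\mu)$. The ratio of these two values is symmetric in $\lambda$ and $\mu$ [15]. In the normalization fixed by the strip-off factors of [9], the index is therefore
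$$I_\mu=\sum_\lambda w_\lambda\,t^{(\mu,\rho)}P_\mu(t^\rho q^\lambda). \tag{3.1}$$
We also consider the sum with a Weyl character inserted,
$$Z_\mu=\sum_\lambda w_\lambda\,t^{(\mu,\rho)}\chi_\mu(t^\rho q^\lambda),\qquad\text{so that}\qquad I_\mu=\sum_{\nu\le\mu}t^{(\mu-\nu,\rho)}K_{\mu\nu}Z_\nu . \tag{3.2}$$
The ranges in the theorem are closed under lowering $\mu$. Hence (1.1) follows once we prove $Z_\mu=\mathcal X_\mu$ in these ranges.

Since $w_\lambda$ is invariant under conjugation of $\lambda$, we may invert the argument of $\chi_\mu$ in (3.2). At $t=q$, equation (2.3) and the Weyl character formula then give, for $n=2,3$,
$$Z_\mu(q,q)=\frac{q^{(\mu+\rho,\rho)}}{(q)_\infty^{n-1}}\sum_{\sigma\in S_n}\ \sum_{\xi\in\sigma\rho+nQ}\operatorname{sgn}(\sigma)\,q^{\frac p{2n}(|\xi|^2-|\rho|^2)-(\mu+\rho,\xi)} . \tag{3.3}$$
For $(\mu,\theta)\le m$ this is the character of $M_\mu$ normalized to start with $1$ [16], in agreement with [8].

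For $n=2$, the wavefunction of [4] gives
$$Z_s=\sum_{j\ge0}\frac{(-1)^jt^{(k+1)j}q^{\frac12(2k+3)j^2-\frac12j-sj}\,\bigl(1-(tq^{2j})^{s+1}\bigr)}{(q)_j\,(tq^j)_\infty}. \tag{3.4}$$
This is the Rogers–Selberg series. For $0\le s\le k$, Andrews' theorem [17] states that
$$Z_s=\sum_{a_1\ge\dots\ge a_k\ge0}\frac{t^{a_1+\dots+a_k}\,q^{a_1^2+\dots+a_k^2-a_1-\dots-a_s}}{(q)_{a_1-a_2}\cdots(q)_{a_{k-1}-a_k}(q)_{a_k}} . \tag{3.5}$$

For $n=3$ and $k\ge s_1\ge s_2$, define
$$\mathcal F_\mu=\sum_{a,b}q^{-\sum_{i\le s_1}a_i-\sum_{i\le s_2}b_i}\,\frac{\bigl(t^{a_{k+1}}q^{a_{k+1}^2}\bigr)^{\varepsilon}}{(q)_{a_{k+1}}}\prod_{i=1}^k\frac{t^{a_i+b_i}q^{a_i^2-a_ib_i+b_i^2}}{(q)_{a_i-a_{i+1}}}{N_i\brack b_i}, \tag{3.6}$$
where
$$N_i=a_i-a_{i+1}+b_{i+1}+\delta_{i,s_2}\quad(i<k),\qquad N_k=a_k+a_{k+1}+\delta_{k,s_2}.$$
The sum runs over $a_1\ge\dots\ge a_{k+1}\ge0$ and $b_1,\dots,b_k\ge0$, with $a_{k+1}=a_k$ when $\varepsilon=0$. We prove in Appendix A that
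$$\mathcal F_\mu=\sum_{c=0}^{s_2}(t^2/q)^c\,Z_{\mu-c\theta}. \tag{3.7}$$

## 4 Song's Prescription for Modules

### 4.1 The filtration

Write the spin-$j$ generator as $W^{(j)}(z)=\sum_rW^{(j)}_{(r)}z^{-r-1}$. For a module $M$, let $F^dM$ be the span of the states
$$W^{(j_1)}_{(-r_1)}\cdots W^{(j_l)}_{(-r_l)}u,\qquad u\in M,\quad r_i\ge1,\quad \sum_ir_i\ge d .$$
We call $d$ the depth. If $M_h$ is the subspace at level $h$, the refined character is
$$\mathcal X(M)=\sum_{h,d}\dim\bigl(F^dM_h/F^{d+1}M_h\bigr)\,q^dt^{h-d},\qquad \mathcal X_\mu=\mathcal X(M_\mu). \tag{4.1}$$
Since $q^dt^{h-d}=T^{h-d}q^h$, each mode $W^{(j)}_{(-r)}$ carries the weight $T^{j-1}$ used in [9].

### 4.2 Drinfeld–Sokolov reduction

Let $e=\sum_ie_{i,i+1}$. Let $\mathfrak a$ be its centralizer, spanned by $e,e^2,\dots,e^{n-1}$, and put $S=\operatorname{Sym}(z^{-1}\mathfrak a[z^{-1}])$. Let $H$ be the Drinfeld–Sokolov functor that constrains the strictly lower triangular currents by the character $(e,\cdot)$. It is exact on affine modules on which $\mathfrak g$ acts locally finitely and $z\mathfrak g[z]$ locally nilpotently [18].

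For a finite-dimensional graded $\mathfrak g[z]$-module $D$, let $\mathbb V(D)$ be the induced affine module of level $p/n-n$. Let $V_\mu$ be the simple $\mathfrak g$-module of lowest weight $-\mu$. Then $M_\mu$ is the reduction of the simple quotient of $\mathbb V(V_\mu)$ [16, 18].

The BRST complex has two gradings. The *energy* gives weight one to currents and weight zero to the ghosts $c$. The *charge* is the principal degree. The level is their sum, and $\operatorname{ch}$ will denote the trace of $q^{\rm energy}t^{\rm charge}$, measured from the generating vector.

The standard reduction of the complex [19, ch. 15] leaves a subcomplex $C_-(D)$ with finite-dimensional level spaces. It is freely generated from $D$ by the creation modes of $c$ and of the ghost-corrected currents $\hat J^x$, with $x$ upper triangular. The differential is $d_\chi+d_{\rm st}$. Here $d_{\rm st}$ preserves energy, while $d_\chi$ lowers it by one and kills $D$.

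The cohomology of $d_\chi$ is $S\otimes D$, in ghost number zero. Filtering cocycles by their lowest energy therefore gives
$$\operatorname{gr}H(\mathbb V(D))=S\otimes D,\qquad W^{(j)}_{(r)}\ \text{acting as}\ e^{j-1}z^r . \tag{4.2}$$

For $D=V_\mu$ this energy filtration is $F$. Indeed, $W^{(j)}_{(-r)}$ raises energy by at least $r$, and (4.2) is generated over $S$ by its energy-zero part. Since $F$ passes to quotients, $\operatorname{gr}M_\mu$ is a quotient of $S\otimes V_\mu$.

Every mode of $W^{(j)}$ raises $h-d$ by at most $j-1$. If $V_\mu$ is cyclic over $\mathfrak a$, then (4.2) is generated by the ground state. In that case $F^{h-R}M_h$ is exactly the span of the words of total $T$-weight at most $R$, which is Song's filtration.

This applies to $\mu=s\varpi_1$ and $\mu=s\varpi_{n-1}$, because the symmetric tensors in $(\mathbb C[x]/x^n)^{\otimes s}$ are generated by power sums. For other $\mu$, (4.1) can lower the weight of the first few modes. For example, if $n=3$ and $\mu=\theta$, both states at level one have weight $T$.

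### 4.3 Translation

Let $\mathcal W_0$ be the minimal model with $m$ replaced by $1+\varepsilon$. It equals $H(\mathbb L)$, where $\mathbb L$ is the simple affine vertex algebra of admissible level $p/n-n-k$.

Let $E$ be a sum of integrable highest weight modules of level $k$. We use two facts:

* $\mathbb L\otimes E$ is completely reducible under the diagonal action [20].
* There is an isomorphism $H(\mathbb L\otimes E)\cong\mathcal W_0\otimes E$, natural in $E$ [11, Theorem 1].

For a finite-dimensional graded $\mathfrak g[z]$-submodule $D\subset E$, let $N(D)$ be the image of
$$H(\mathbb V(D))\longrightarrow H(\mathbb L\otimes E)\cong\mathcal W_0\otimes E . \tag{4.3}$$
We filter the target, and hence $N(D)$, by depth in $\mathcal W_0$ plus energy in $E$.

**Lemma.** *The map (4.3) is filtered. Its associated graded has image $S\cdot D\subset\operatorname{gr}\mathcal W_0\otimes E$, where $S$ acts diagonally on $1\otimes D$.*

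*Proof.* First replace $\mathbb L$ by the universal affine algebra of the same level. The map of complexes sends $\hat J^x$ to $\hat J^x\otimes1+1\otimes x$ and preserves energy. On leading terms it is therefore the diagonal action of $S$.

The isomorphism of [11, §§2, 4] is constructed as follows. The current $A$ that measures charge in $E$ is completed to a cocycle $\hat A$ by adding terms of higher energy. Each eigenvector of $A_{(0)}$ is then sent to its perturbation to an eigenvector of $\hat A_{(0)}$. Since $\hat A_{(0)}-A_{(0)}$ strictly raises energy, this map and its inverse do not change leading terms.

Finally, pass to the quotient $\mathbb L$. By section 4.2, the energy filtration induces $F$ on $\mathcal W_0$. ∎

If $E$ is simple with top component $D=V_\mu$, complete reducibility gives $N(D)=M_\mu$. We then have surjections
$$S\otimes V_\mu\twoheadrightarrow\operatorname{gr}M_\mu\twoheadrightarrow S\cdot V_\mu\qquad\text{for }(\mu,\theta)\le k. \tag{4.4}$$

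## 5 Comparison

### 5.1 Arbitrary rank at large $m$

The integrable module with top $V_\mu$ has no null state below energy $k+1-(\mu,\theta)$. Projecting $\operatorname{gr}\mathcal W_0$ to its vacuum shows that the composite (4.4) is injective below this energy. Thus, for all coprime $n,m$ and at fixed $t$,
$$\mathcal X_\mu=\frac{t^{(\mu,\rho)}\chi_\mu(t^\rho)}{\prod_{i=1}^{n-1}(qt^i)_\infty}+O\bigl(q^{k+1-(\mu,\theta)}\bigr). \tag{5.1}$$
The first term is the $\lambda=0$ term of $Z_\mu$. This proves (a).

### 5.2 $(A_1,A_{2k})$ theories

Here $\mathcal W_0=\mathbb C$, and $S\cdot V_s$ is the Feigin–Stoyanovsky principal subspace. Its character is the right side of (3.5) [14; 21, §2]. By (4.4), $\mathcal X_s\ge Z_s$ coefficient by coefficient. The two agree at $t=q$ by (3.3), so they are equal. This proves (b).

In particular, the associated graded of the Lee–Yang model is the subalgebra of a rank-one lattice vertex algebra generated by the momentum state $|\beta\rangle$, with $(\beta,\beta)=2$.

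### 5.3 $(A_2,A_{m-1})$ theories at finite $m$

Both $Z_\mu$ and $\mathcal X_\mu$ are invariant under conjugation, so assume $s_1\ge s_2$. Realize the level-one modules on the weight lattice. Let $E$ be the product of $k$ such modules containing
$$v=|\gamma\rangle=|{-\theta}\rangle^{\otimes s_2}\otimes|{-\varpi_1}\rangle^{\otimes(s_1-s_2)}\otimes|0\rangle^{\otimes(k-s_1)} .$$
Put $D=D(\mu)=U(\mathfrak g[z])v$.

**The module $D$.** Let $\mathfrak r$ be spanned by the strictly lower triangular matrices, by $xz$ with $x$ of charge at most one, and by $z^2\mathfrak g[z]$. It kills $v$. Since $[\mathfrak r,e_{13}z]\subset\mathfrak r$, it also kills $v_c=(e_{13}z)^cv$.

The vector $v_c$ has weight $-(\mu-c\theta)$, charge $2c$ and energy $-c$. It is nonzero exactly for $c\le s_2$. By the PBW theorem,
$$D=\bigoplus_{c=0}^{s_2}V_{\mu-c\theta},$$
and the partial sums $D_c=\bigoplus_{i\ge c}V_{\mu-i\theta}$ are $\mathfrak g[z]$-submodules.

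The same argument bounds the dimension of any finite-dimensional module generated by a vector of weight $-\mu$ killed by $\mathfrak r$. So $D(\mu)$ is the universal such module, and $D_1\cong D(\mu-\theta)$ when $s_2\ge1$.

**Counting states.** Appendix B proves the coefficientwise bound
$$\operatorname{ch}(S\cdot D)\ge\mathcal F_\mu . \tag{5.2}$$
By complete reducibility and exactness, $N(D_c)/N(D_{c+1})$ is either zero or $M_{\mu-c\theta}$, starting at level $c$. Equations (3.3) and (3.7) then give
$$\operatorname{ch}\operatorname{gr}N(D)\big|_{t=q}\le\sum_cq^cZ_{\mu-c\theta}(q,q)=\mathcal F_\mu(q,q).$$
The lemma gives $S\cdot D\subset\operatorname{gr}N(D)$, so all these inequalities are equalities:
$$\operatorname{gr}N(D)=S\cdot D,\qquad\operatorname{ch}\operatorname{gr}N(D)=\mathcal F_\mu,\qquad N(D)/N(D_1)=M_\mu . \tag{5.3}$$

The maps from $H(\mathbb V(D))$ to $N(D)$ and to $H(\mathbb V(V_\mu))$ are now both surjective on associated gradeds. They therefore induce the same filtration on $M_\mu$, namely $F$. Hence
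$$\mathcal X_\mu=\mathcal F_\mu-\operatorname{ch}\operatorname{gr}N(D_1). \tag{5.4}$$
If $s_2=0$, then $D_1=0$ and we are done.

**Removing the lower modules.** Let $s_2\ge1$ and $E_c=U(\hat{\mathfrak g})D_c\subset E$. The filtered space $N(D_1)$ depends only on the pair $(E_1,D_1)$. We show that this pair is isomorphic to the pair $(E_0,D_0)$ constructed for $\mu-\theta$.

Consider the $\mathfrak{sl}_2$ generated by $e_{13}z$ and $e_{31}z^{-1}$. The states $|{-\theta}\rangle,|0\rangle$ form a doublet, and $|{-\varpi_1}\rangle$ is a singlet. So $v$ is the product of a lowest vector of spin $s_2/2$ and a highest vector of spin $(k-s_1)/2$, and it generates their whole tensor product.

This tensor product is killed by $e_{21}$ and $e_{32}$, so its $\mathfrak{sl}_2$-highest vectors are affine singular vectors. Thus $E_0$ has length at least $\min(s_2,k-s_1)+1$. There are two cases.

* If $s_1+s_2\le k$, then $E_0$ has length at least $s_2+1$, and $E_0/E_1$ has length at most one.
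* If $s_1+s_2=k+1$, then $E_0$ has length at least $s_2$, and $E_0=E_1$ because $\mu$ is not integrable at level $k$.

In both cases $E_1$ has length at least $s_2$. So does the module $E_0$ constructed for $\mu-\theta$. Both are quotients of the largest integrable quotient of the level-$k$ module induced from $D(\mu-\theta)$, and that module has length at most $s_2$. Both are therefore equal to it, which proves the claim.

Now (5.3), (5.4) and (3.7) give
$$\mathcal X_\mu=\mathcal F_\mu-\frac{t^2}{q}\,\mathcal F_{\mu-\theta}=Z_\mu . \tag{5.5}$$
This proves (c).

For example, the single vortex in the $(A_2,A_3)$ theory has
$$I_{\varpi_1}=\mathcal X_{\varpi_1}=\sum_{a,b\ge0}\frac{t^{a+b}q^{a^2-ab+b^2-a}}{(q)_a}{2a\brack b}. \tag{5.6}$$
At fixed $T$, the coefficients of $q^6$ and $q^7$ are $T+4T^2+5T^3+T^4$ and $T+4T^2+7T^3+2T^4$. They agree with the index computed in [9], where the direct comparison with null states stopped at level five.

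### 5.4 The mismatch

If $\sum_is_i\le1$, then $P_\mu=\chi_\mu$ and $I_\mu=\mathcal X_\mu$. Otherwise, every $\nu<\mu$ in the theorem satisfies $(\nu,\theta)\le k$. Equations (1.1) and (5.1) then give, at fixed $t$,
$$(I_\mu-\mathcal X_\mu)\big|_{q=0}=t^{(\mu,\rho)}(P_\mu-\chi_\mu)(t^\rho)\big|_{q=0}.$$
At $t=1$ the right side is $|S_n\mu|-\dim V_\mu$, which is nonzero because $\mu$ is neither zero nor minuscule. This completes the proof of the theorem. ∎

The simplest case is $n=2$, $s=2$, $k\ge2$:
$$I_2=\mathcal X_2+\frac{T(1-T)q^2}{1-Tq^2}\,\mathcal X_0 . \tag{5.7}$$
For $(A_1,A_4)$ this gives $1+Tq+2Tq^2+(T+T^2)q^3+(T+4T^2-2T^3)q^4+\cdots$, including the negative coefficient found in [9]. The correction is additive, and it vanishes in the Schur limit.

The bound $s_1+s_2\le k+1$ in (5.5) cannot be raised. Suppose $s_1+s_2=k+2$. By (2.5), the $\lambda=\theta$ term of $Z_\mu$ starts at $q^{-1}$ at fixed $t$. Every other nonzero $\lambda$ has $(\lambda,\lambda)\ge3\max(\lambda_1,-\lambda_3)$, so by (2.6) it contributes no negative power of $q$. Since (4.1) has no negative powers, $Z_\mu\ne\mathcal X_\mu$.

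## 6 Fusion Rules and Periodicity

Inserting several defects multiplies their factors in (3.1). The factors $\chi_\mu(t^\rho q^\lambda)$ multiply with the Littlewood–Richardson coefficients, independently of $q$ and $t$. By the dual Jacobi–Trudi formula, each of them is a determinant in the single-vortex factors $P_{\varpi_i}$. Refined characters are thus the indices of integer combinations of products of single vortices, up to the normalizing power of $t$.

In rank one we can also describe all vortex numbers $s>k$. Define $Z_s$ for every integer $s$ by (3.4). Directly from the series,
$$Z_{-1-j}=-t^{-j}Z_{-1+j}. \tag{6.1}$$
In $Z_s-Z_{s-1}$, the part of the summand that depends on $s$ is
$$q^{-sj}(1-q^j)+t^sq^{(s+1)j}(1-tq^j).$$
Shifting $j\to j+1$ in the first term gives the Rogers–Selberg recursion $Z_s-Z_{s-1}=t^sZ_{k-s}(q,qt)$ for all $s$. Combining it with (6.1), we obtain
$$Z_{k+1+j}-Z_{k+j}=-T^j\,\bigl(Z_{k+1-j}-Z_{k-j}\bigr),\qquad j\ge0. \tag{6.2}$$
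At $T=1$ this is the usual identification $s\leftrightarrow2k+1-s$.

By induction, (6.1) and (6.2) express every $Z_s$ through $\mathcal X_0,\dots,\mathcal X_k$, with coefficients in $\mathbb Z[q^{\pm1},t^{\pm1}]$. By (3.2), every vortex index of $(A_1,A_{2k})$ is then an explicit combination of these $k+1$ refined characters.

For the Lee–Yang model, $Z_2=\mathcal X_1$ and $Z_4=(1-T)(\mathcal X_1+T\mathcal X_0)$. This accounts for the leading term $1-T^2$ of $I_4$ in [9].

## 7 Conclusion

Within the range of the theorem, Song's proposal extends to surface operators in the following form.

* The refined character of $M_\mu$ is the TQFT sum with the Weyl character $\chi_\mu$ inserted.
* A vortex defect inserts $P_\mu$ instead, so its index is the triangular sum (1.1). The strip-off factor needs no modification.
* In rank one, periodicity survives as the reflections (6.1) and (6.2).

Three questions remain open.

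* For $n\ge4$ at finite $m$, we have proved only (5.1).
* For $n=3$, the modules outside the range (c) are not covered. Section 5.4 shows that some of them need a different insertion.
* We have not derived the wavefunction (2.4) from the four-dimensional theory.

## A The Rank-Two TQFT Sum

We prove (3.7) with the $A_2$ Bailey chain of Andrews, Schilling and Warnaar [22]. One-variable identities with the two-term shape of (5.5) were conjectured by Kanade and Russell and proved by Warnaar [23]. The last step below is a transformation of Warnaar [24].

**The seed.** The Kaneko–Macdonald $q$-binomial theorem [25] says that the degree-zero part of $\prod_{i=1}^3(z_i)_a(q/z_i)_b$ equals
$$\sum_\lambda g_\lambda\frac{P_\lambda(t^\rho)P_\lambda(z)}{\langle P_\lambda,P_\lambda\rangle_t}\prod_{i=1}^3\frac{(qt^{i-1})_{a+b}}{(qt^{i-1})_{a-\lambda_i}(qt^{3-i})_{b+\lambda_i}},\qquad\lambda_1+\lambda_2+\lambda_3=0 .$$
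Apply $\langle\,\cdot\,,1\rangle_0$. By the same formula at $t=0$, the result is ${a+b\brack a}$. This gives the case $\varepsilon=0$, with the upper signs, of
$$\sum_\lambda\frac{\omega_\lambda(q^{\pm1},t^{\pm1})\,g_\lambda\,(qt^2)_{a+b}}{\prod_i(qt^{i-1})_{a-\lambda_i}(qt^{3-i})_{b+\lambda_i}}=\frac{q^{2\varepsilon ab}}{(q)_a(q)_b(qt)_{a+b}} . \tag{A.1}$$

Now invert $q$ and $t$ in this finite sum. The Pochhammer symbols on the left produce the factor $g_\lambda^2\,q^{a^2-ab+b^2}(qt)^{a+b}$. Those on the right produce $q^{a^2+ab+b^2}(qt)^{a+b}$. This gives the case $\varepsilon=1$, with the lower signs.

Define
$$\Phi(u,v;y)=\frac{\prod_{i=1}^3(quy_i)_\infty(qv/y_i)_\infty}{(quv)_\infty},\qquad y_\lambda=t^{-\rho}q^{-\lambda}.$$
Then (A.1) reads
$$\sum_\lambda w_0\,\omega_\lambda(q^{\pm1},t^{\pm1})\,g_\lambda\,\Phi(tq^a,tq^b;y_\lambda)=(q)_\infty^2\,\frac{q^{2\varepsilon ab}(tq^{a+b+1})_\infty}{(q)_a(q)_b}. \tag{A.2}$$

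**The Bailey operator.** Let
$$(\mathsf B_{\xi,\zeta}f)(a',b')=\sum_{a\le a',\,b\le b'}\frac{\xi^a\zeta^bq^{a^2-ab+b^2}}{(q)_{a'-a}(q)_{b'-b}}\,f(a,b).$$
Suppose $uy_1=q^{-a_0}$ and $v/y_3=q^{-b_0}$ with integers $a_0,b_0$. Then $f(a,b)=\Phi(uq^a,vq^b;y)$ is supported on $a\ge a_0$, $b\ge b_0$, and
$$\mathsf B_{\xi,\zeta}f=\xi^{a_0}\zeta^{b_0}q^{a_0^2-a_0b_0+b_0^2}f,\qquad\xi=\frac{u^2y_1y_2y_3}{v},\quad\zeta=\frac{v^2}{uy_1y_2y_3}. \tag{A.3}$$
For $a_0=b_0=0$ this is the recursion for the functions $I_{d_1,d_2}$ in [21, §1]. The general case follows by translation. For the terms of (A.2), $\xi=\zeta=t$ and the eigenvalue is $g_\lambda$.

**The insertion.** Let $y^{[j]}$ be $y$ with $y_j$ replaced by $qy_j$. We claim that
$$\Phi(u,v;y)=\sum_{j=1}^3\frac{\Phi(u/q,v;y^{[j]})}{\prod_{l\ne j}(1-y_l/y_j)} . \tag{A.4}$$
The $j$-th numerator is $\Phi(u,v;y)$ times $(1-v/y_j)\prod_{l\ne j}(1-uy_l)/(1-uv)$. For $GL_3$ and $GL_2$ characters, the Weyl formula gives
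$$\sum_j\frac{y_j^{\,c}\,\chi_{(\nu_1,\nu_2)}(y_{l\ne j})}{\prod_{l\ne j}(1-y_l/y_j)}=\chi_{(c,\nu_1,\nu_2)}(y). \tag{A.5}$$
Only $\chi_{(0,0,0)}=1$ and $\chi_{(-1,1,0)}=-1$ survive. They contribute $1-uv$, which proves (A.4).

By (A.3), the $j$-th term of (A.4) is an eigenfunction of $\mathsf B_{\xi/q,\zeta}$, with the original eigenvalue multiplied by $uy_j$. There is a mirror expansion, obtained from $u\leftrightarrow v$ and $y_i\to1/y_{4-i}$. It replaces $\zeta$ by $\zeta/q$, and its terms have eigenvalues multiplied by $v/y_l$.

Put $\kappa=k+\varepsilon$. Apply $\mathsf B_{\xi_1,\zeta_1}\cdots\mathsf B_{\xi_\kappa,\zeta_\kappa}$ to (A.2), where $\xi_i=t/q$ for $i\le s_1$, $\zeta_i=t/q$ for $i\le s_2$, and the other parameters equal $t$. Use (A.4) just before the operator numbered $s_1$ acts, and its mirror just before the one numbered $s_2$.

Then let $a,b\to\infty$, so that $\Phi\to1$. The limit commutes with the sum over $\lambda$ by (2.6). The $\lambda$ term becomes, with $y=y_\lambda$,
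$$w_\lambda\,t^{s_1+s_2}\sum_j\frac{y_j^{s_1}\,h_{s_2}(1/y^{[j]})}{\prod_{l\ne j}(1-y_l/y_j)}=w_\lambda\,t^{s_1+s_2}\sum_{c=0}^{s_2}q^{-c}\chi_{\mu-c\theta}(y).$$
Here $h_s$ is the complete symmetric polynomial, which we expanded in powers of $1/(qy_j)$ before using (A.5). Hence the right side of (3.7) equals
$$\sum_{a,b}q^{2\varepsilon a_\kappa b_\kappa}\,(tq^{a_\kappa+b_\kappa+1})_\infty\prod_{i=1}^\kappa\frac{\xi_i^{a_i}\zeta_i^{b_i}q^{a_i^2-a_ib_i+b_i^2}}{(q)_{a_i-a_{i+1}}(q)_{b_i-b_{i+1}}}, \tag{A.6}$$
where $a_{\kappa+1}=b_{\kappa+1}=0$.

**The positive form.** For integers $B,N\ge0$, expanding both factors on the left gives
$$\sum_bx^bq^{b^2}{B\brack b}(xq^{N+b+1})_\infty=\sum_{i,j,l\ge0}\frac{(-1)^{i+j}x^{i+j+l}q^{(i+l)(j+l)+\binom{i+1}2+\binom{j+1}2+iB+jN}}{(q)_i(q)_j(q)_l}.$$
This is symmetric in $B$ and $N$.

Fix the $a_i$ in (A.6). Write the monomial depending on $b_i$ as $(tq^{u_i})^{b_i}q^{b_i^2}$, and put $u_{\kappa+1}=a_\kappa$. The $u_i$ are weakly increasing. Apply the symmetry to the sum over $b_i$ for $i=\kappa,\dots,1$ in turn, with
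$$x=tq^{u_i},\qquad B=b_{i-1},\qquad N=u_{i+1}-u_i+b_{i+1},\qquad b_0=\infty .$$
This replaces the infinite product and the denominators involving $b$ by $\prod_i{u_{i+1}-u_i+b_{i+1}\brack b_i}$. When $\varepsilon=1$, the last binomial forces $b_\kappa=0$. The result is (3.6), which proves (3.7). ∎

## B A Lower Bound from Lattice Vertex Operators

We prove (5.2). For $\varepsilon=0$ we have $\mathcal W_0=\mathbb C$. For $\varepsilon=1$, $\mathcal W_0$ is the Lee–Yang model with $W^{(3)}=0$, whose associated graded was identified in section 5.2. In both cases $S\cdot D$ lies in a lattice module, with momenta $\gamma+\nu$, where
$$\nu=\sum_{i=1}^k\bigl(a_i\alpha_1^{(i)}+b_i\alpha_2^{(i)}\bigr)+\varepsilon a_{k+1}\beta .$$
It is stable under the commutative vertex algebra $\mathcal A$ generated by
$$\mathsf L=\sum_i\bigl(e_{12}^{(i)}+e_{23}^{(i)}\bigr)+\varepsilon|\beta\rangle,\qquad\mathsf W=\sum_ie_{13}^{(i)} .$$

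**Leading components.** Order momenta lexicographically by $(a_1,\dots,a_{k+\varepsilon},b_k,\dots,b_1)$. The leading component of a vector is its component of greatest momentum.

Let $U$ be the span of the leading components of homogeneous vectors of $S\cdot D$. It has the same character as $S\cdot D$. Since momenta add, $U$ is stable under the modes of leading components of vectors of $\mathcal A$.

The vectors $e_{23}^cv\in D$ show that $U$ contains
$$\Bigl|\gamma+\sum_{s_2-c<i\le s_2}\alpha_2^{(i)}\Bigr\rangle,\qquad0\le c\le s_2 . \tag{B.1}$$
The algebra $\mathcal A$ contains the coefficients of
$$\exp\bigl(x\mathsf L_{(-1)}+y\mathsf W_{(-1)}-\tfrac12x^2\mathsf W_{(-2)}\bigr)|0\rangle=\Omega^{\otimes k}\otimes\bigl(|0\rangle+x|\beta\rangle\bigr)^{\otimes\varepsilon}.$$
By the Baker–Campbell–Hausdorff formula, $\Omega=\exp(xe_{23}z^{-1})\exp(xe_{12}z^{-1})\exp(ye_{13}z^{-1})|0\rangle$. Up to the signs of individual terms,
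$$\Omega=|0\rangle+x|\alpha_1\rangle+x|\alpha_2\rangle+y|\theta\rangle+x^2\alpha_2(-1)|\theta\rangle+x^3|\alpha_1+2\alpha_2\rangle .$$
We read off three families of leading components.

1. For $1\le j\le k$ and $0\le l\le j$, the coefficient of $x^ly^{j-l}$ leads with $|\nu\rangle$, where $a=(1^j,0,\dots)$ and $b=(0^l,1^{j-l},0^{k-j})$.
2. For $l+c+d=k$, the coefficient of $x^{l+3d+\varepsilon}y^c$ leads with $|\nu\rangle$, where all $a_i=1$ and $b=(0^l,1^c,2^d)$.
3. For the same $\nu$ with $c\ge1$, the coefficient of $x^{l+3d+2+\varepsilon}y^{c-1}$ leads with $\sum_{i:\,b_i=1}\alpha_2^{(i)}(-1)|\nu\rangle$.

For the first family, each nonzero $a_i$ uses at least one power of $x$ or $y$. For the other two, the choice $a_i=1$ for all $i$ fixes $\sum_ib_i$, and the number of $i$ with $b_i=1$ is at least the power of $y$. The order then selects the largest number of entries $2$, with $b$ increasing.

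**A scheme of divisors.** Fix $(a,b)$ as in (3.6). Let $\mathcal Y$ be the scheme of monic polynomials $A_i(z)$, $B_i(z)$ of degrees $a_i$, $b_i$ such that
$$A_{i+1}\mid A_i,\qquad B_i\mid z^{\delta_{i,s_2}}B_{i+1}A_i/A_{i+1}\qquad(1\le i\le k).$$
Here $B_{k+1}=A_{k+1}^2$, and $A_{k+1}=A_k$ if $\varepsilon=0$.

Adjoining a universal monic divisor of degree $b$ to a monic polynomial of degree $N$ gives a free extension of graded rank ${N\brack b}$. So $\mathbb C[\mathcal Y]$ is free over the ring of coefficients of $A_1$, with Hilbert series
$$\frac1{(q)_{a_1}}\prod_{i=1}^k{a_i\brack a_{i+1}}{N_i\brack b_i}. \tag{B.2}$$
It is generated by the power sums $p_r$ of the roots of the $A_i$ and $B_i$. Pairing with the coherent state
$$\exp\sum_{r>0}\frac1r\Bigl(\sum_{i=1}^k\bigl(p_r(A_i)\alpha_1^{(i)}(-r)+p_r(B_i)\alpha_2^{(i)}(-r)\bigr)+\varepsilon\,p_r(A_{k+1})\beta(-r)\Bigr)|\gamma+\nu\rangle \tag{B.3}$$
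therefore maps the graded dual of the Fock space onto $\mathbb C[\mathcal Y]$.

We claim that functionals vanishing on $U$ map to zero. By freeness, it suffices to check this on the scheme-theoretic fibres over polynomials $A_1$ with distinct nonzero roots $z_1,\dots,z_{a_1}$. By Hensel's lemma, each component of such a fibre is a product of local pieces, one at $0$ and one at each root $z_r$.

* At $0$, the factor $z$ divides $B_i$ exactly for $s_2-c<i\le s_2$, for some $c$. These reduced points correspond to (B.1).
* If $z_r$ is a root of exactly $A_1,\dots,A_j$, with $j\le k$, it is a simple root of $B_i$ exactly for $l<i\le j$, for some $l$. These reduced points correspond to the first family.
* If $z_r$ is a root of $A_{k+1}$, the local factors satisfy $B_1\mid\dots\mid B_k\mid(z-z_r)^2$, with degrees $(0^l,1^c,2^d)$. The linear factors all equal $z-z_r-\eta_r$, with $\eta_r^2=0$. This corresponds to the vector of the second family plus $\eta_r$ times that of the third. If $c=0$, the point is reduced and the last term is absent.

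Apply the vertex operators of these vectors, at the points $z_r$, to the state (B.1). The lattice product formula gives the restriction of (B.3) to the chosen component, times a scalar. This scalar is invertible, since modulo the $\eta_r$ it is, up to sign, a product of powers of $z_r$ and $z_r-z_{r'}$. All coefficients of the resulting vector lie in $U$, which proves the claim.

The part of $U$ with momentum $\gamma+\nu$ therefore has character at least (B.2) times
$$t^{\sum_{i\le k+\varepsilon}a_i+\sum_ib_i}\,q^{(\nu,\nu)/2+(\gamma,\nu)}.$$
Since $(\gamma,\nu)=-\sum_{i\le s_1}a_i-\sum_{i\le s_2}b_i$, this is the summand of (3.6). Summing over $(a,b)$ proves (5.2). ∎
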